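\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newtheorem*{definition}{Definition}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Sharp Form of the Forest Packing Theorems of Brandt and Kaul--Reiniger}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph of maximum degree $\Delta$ and $F$ a forest, each of order $n$, and put $\ell^*(F)=\sum_x\max\{\deg_F(x)-2,0\}$. Extending a theorem of Brandt, Kaul and Reiniger showed that $G$ and $F$ pack when $3\Delta+\ell^*(F)\le n$, with one exception. We prove that for large $n$ the condition $2\Delta+\ell^*(F)<n$ suffices, unless $G$ is a disjoint union of copies of $K_{\Delta+1}$ and $F$ belongs to an explicit family. Both coefficients are best possible. Moreover, only the $\Delta$ largest degrees of $F$ need to be counted in $\ell^*(F)$.
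\end{abstract}

\section{Introduction}

Two graphs of the same order \emph{pack} if they can be placed on one vertex set without sharing an edge, that is, if the complement of one contains a copy of the other. We write $\Delta(G)$ and $\delta(G)$ for the largest and smallest degree in $G$.

Sauer and Spencer~\cite{SS} showed that $n$-vertex graphs $G_1,G_2$ pack if $2\Delta(G_1)\Delta(G_2)<n$. Kaul and Kostochka~\cite{KK} showed that equality may be allowed, unless one graph is a perfect matching and the other contains $K_{n/2+1}$ or is $K_{n/2,n/2}$ with $n/2$ odd. Bollob\'as and Eldridge~\cite{BE} and Catlin~\cite{Catlin} conjectured that $(\Delta(G_1)+1)(\Delta(G_2)+1)\le n+1$ is enough; see Lin and Yang~\cite{LY} for recent progress.

When one of the graphs is a forest, a sum can take the place of these products. Following~\cite{KR}, let $\ell^*(F)=\sum_x\max\{\deg_F(x)-2,0\}$. A tree with $\ell\ge2$ leaves has $\ell^*=\ell-2$.

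\begin{theorem}[Brandt~\cite{Brandt}]\label{thm:brandt}
An $n$-vertex graph $G$ packs with every $n$-vertex tree $T$ such that $3\Delta(G)+\ell^*(T)<n$.
\end{theorem}

From now on, $G$ is an $n$-vertex graph with maximum degree $\Delta\ge1$, and $F$ is an $n$-vertex forest with degrees $d_1\ge\dots\ge d_n$. Kaul and Reiniger improved Theorem~\ref{thm:brandt} in two ways. The first is the forest case of their theorem on degenerate graphs.

\begin{theorem}[Kaul, Reiniger~\cite{KR}]\label{thm:KR}\leavevmode
\begin{enumerate}[1.]
\item If $\sum_{i=1}^{\Delta}d_i+\Delta<n$, then $G$ and $F$ pack.
\item If $3\Delta+\ell^*(F)\le n$, then $G$ and $F$ pack, except when $G$ is a perfect matching and $F$ is a star.
\end{enumerate}
\end{theorem}

We strengthen both parts. The only obstruction turns out to be the following.

\begin{definition}
The pair $(G,F)$ is \emph{exceptional} if $G$ is a disjoint union of copies of $K_{\Delta+1}$, and $F$ has a vertex $r$ of degree $n-2\Delta+1$ such that all other degrees are at most $2$ and $F-N_F[r]$ has a perfect matching.
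\end{definition}

Here $N_F[r]$ is the closed neighborhood. An exceptional pair does not pack. Indeed, the clique that receives $r$ would also receive $\Delta$ independent vertices of $F-N_F[r]$, whose vertex set is the union of $\Delta-1$ edges.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that the following holds whenever $n\ge\min\{150\Delta,n_0\}$. If
\begin{equation}\label{eq:main}
\sum_{i=1}^{\Delta}\max\{d_i,2\}<n,
\end{equation}
then $G$ and $F$ pack unless $(G,F)$ is exceptional.
\end{theorem}

For a tree on at least three vertices, \eqref{eq:main} is equivalent to $\sum_{i=1}^\Delta d_i<n$, because $d_\Delta=1$ makes this sum $n+\Delta-2\ge n$. So for trees the term $\Delta$ in Theorem~\ref{thm:KR}(1) can be deleted. For any forest the left side of \eqref{eq:main} is at most $2\Delta+\ell^*(F)$, which gives the improvement of Theorem~\ref{thm:KR}(2).

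\begin{cor}\label{cor:leaves}
If $n\ge\min\{150\Delta,n_0\}$ and $2\Delta+\ell^*(F)<n$, then $G$ and $F$ pack unless $(G,F)$ is exceptional.
\end{cor}

In particular, a large $n$-vertex graph of minimum degree at least $(n+\ell-2)/2$ contains every $n$-vertex tree with $\ell$ leaves. Theorem~\ref{thm:brandt} requires $(2n+\ell-4)/3$.

Exceptional pairs exist for all $\Delta\ge1$ and $n=k(\Delta+1)$ with $k\ge2$: subdivide one edge of $K_{1,n-2\Delta+1}$ with $2\Delta-2$ new vertices. They satisfy $2\Delta+\ell^*(F)=n-1$, so neither coefficient in Corollary~\ref{cor:leaves} can be lowered:
\begin{itemize}
\item for the coefficient of $\Delta$, fix $k=2$ and let $\Delta$ grow;
\item for the coefficient of $\ell^*(F)$, fix $\Delta$ and let $k$ grow.
\end{itemize}

Within its range of $n$, Theorem~\ref{thm:main} answers two questions from~\cite{KR}. Question~7 there asks whether Theorem~\ref{thm:KR}(2) is sharp when $\Delta\ge2$ or $n$ is odd, and for which pairs. Since $\ell^*(F)\le n-3$, the equation $3\Delta+\ell^*(F)=n+1$ forces $\Delta\ge2$. By Corollary~\ref{cor:leaves}, the pairs that satisfy it and do not pack are exactly the exceptional pairs with $\Delta=2$. Question~6 asks, among other things, whether a certain list contains all extremal pairs for Theorem~\ref{thm:KR}(1). It does not: the first family below is missing from it for $\Delta\ge2$.

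\begin{cor}
Let $n\ge\min\{150\Delta,n_0\}$ and $\sum_{i=1}^\Delta d_i+\Delta=n$. Then $G$ and $F$ fail to pack exactly when
\begin{itemize}
\item $G$ is a disjoint union of copies of $K_{\Delta+1}$ and $F=K_{1,n-2\Delta+1}\cup(\Delta-1)K_2$, or
\item $F$ is a perfect matching, and $G$ contains $K_{n/2+1}$ or is $K_{n/2,n/2}$ with $n/2$ odd.
\end{itemize}
\end{cor}
\begin{proof}
If $d_\Delta=0$, then $\delta(\overline G)=2|E(F)|-1$, and $F$ embeds greedily in $\overline G$. If $d_1=d_\Delta=1$, then $n=2\Delta$ and the result of~\cite{KK} applies. Otherwise the left side of \eqref{eq:main} is at most $n-1$, with equality only if $d_i=1$ for $2\le i\le\Delta$. Exceptional pairs have equality, so Theorem~\ref{thm:main} leaves only the first family.
\end{proof}

We have not computed $n_0$. The finitely many pairs with $n<\min\{150\Delta,n_0\}$ are not covered by our proof.

\begin{question}
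Does Theorem~\ref{thm:main} hold for every $n$?
\end{question}

Another line of work bounds the maximum degree of the tree. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} showed that, for large $n$, minimum degree $(1/2+\eps)n$ forces all spanning trees of maximum degree at most $c_\eps n/\log n$. For trees of bounded degree, $n/2+O(\log n)$ suffices~\cite{CLNS}, and Yan~\cite{Yan} treats larger maximum degrees. See also~\cite{BKN} for degenerate graphs and~\cite{WW} for spanning subdivisions of a fixed graph. These results are not comparable with Theorem~\ref{thm:main}. The maximum degree results are stronger for trees with small degrees and many leaves, while \eqref{eq:main} is exact and allows vertices of linear degree even when $\Delta$ is linear in $n$.

Our proof borrows several methods. The swap is that of~\cite{SS,KR}. Preparing many swaps at random is the absorbing technique of~\cite{BMPP,KM}, and absorbing paths and reservoirs come from~\cite{RRS}. The division into extremal and non-extremal cases near minimum degree $n/2$ follows~\cite{KSSsquare}. Claim~\ref{claim:load} balances an embedding by testing it against weights on the host graph; a related device appears in~\cite{LY} for graphs of bounded degree.

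\section{Proofs}

Let $H=\overline G$ and $\lambda=n-2\Delta$; by \eqref{eq:main}, $\lambda\ge1$. Adjacency between vertices of $H$, and the notation $N(x)$, refer to $H$. We write $e(X,Y)$ for the number of ordered adjacent pairs in $X\times Y$. Every vertex of $H$ is adjacent to all but at most $\Delta+1$ vertices, so any two have at least $\lambda-2$ common neighbors. An \emph{embedding} is an injective homomorphism into $H$, and the vertices outside its image are \emph{unused}.

Suppose that $\phi$ embeds part of a forest, $y$ is embedded, $t$ is not, and $u$ is unused. Suppose also that $u$ is adjacent to the images of all embedded neighbors of $y$, and $\phi(y)$ is adjacent to the images of all embedded neighbors of $t$. Then we may send $t$ to $\phi(y)$ and move $y$ to $u$. We call this a \emph{swap at $y$}. Used vertices remain used after a swap.

In a tree $T$, a \emph{branch vertex} has degree at least $3$, and a \emph{thread} is a maximal path whose inner vertices have degree $2$. A \emph{leg} at $r$ is a component of $T-r$ containing no branch vertex of $T$; it is \emph{odd} if its order is odd. We write $a\ll b$ when $a$ is sufficiently small in terms of $b$, and we omit rounding where it does not matter.

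We use the Chernoff bound as follows. If each of $k$ successive trials succeeds with probability at least $c$, whatever the earlier outcomes, then fewer than $ck/2$ succeed with probability at most $e^{-ck/8}$. We will have $ck=\Omega(n)$, which permits a union bound over all pairs of vertices. Besides the theorems of K\H{o}nig and Dirac, we need three known results.

\begin{theorem}\label{thm:tools}\leavevmode
\begin{enumerate}[1.]
\item {\rm(Chang~\cite{Chang})} Let $k\ge3$. If every vertex of an $n$-vertex forest lies in an independent set of size $\lfloor n/k\rfloor$, then the forest has a proper $k$-coloring whose class sizes differ by at most one.
\item {\rm(Kahn~\cite{Kahn})} For all $k$ and $\xi>0$ there is $\sigma>0$ with the following property. Let a hypergraph with edges of size at most $k$ have nonnegative edge weights of total $M$. If the edges through any vertex weigh at most $1$ in total, and those through any two vertices weigh less than $\sigma$, then there is a matching of size at least $(1-\xi)M$.
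\item {\rm(Nash-Williams~\cite{NW})} A $2$-connected graph of order $m$ is Hamiltonian if its minimum degree is at least $(m+2)/3$ and at least its independence number.
\end{enumerate}
\end{theorem}

\paragraph{Reductions.}
Assume \eqref{eq:main}, and suppose first that $G=kK_{\Delta+1}$. Then $k\ge2$, and a packing is a proper $k$-coloring of $F$ with equal classes. For each vertex $r$, the forest $F-N_F[r]$ has at least $n-1-d_1\ge2\Delta-2$ vertices. By K\H{o}nig's theorem it has $\Delta$ independent vertices, unless it has exactly $2\Delta-2$ vertices and a perfect matching. In that event \eqref{eq:main} shows that $(G,F)$ is exceptional. Thus Theorem~\ref{thm:tools}(1) settles $k\ge3$.

If $k=2$, then $n=2\Delta+2\ge n_0$ and $\ell^*(F)\le1$. The two color classes of a component differ in size by at most one, unless it consists of a vertex with three odd legs, when they differ by two. The number of components of odd order is even. So the coloring can be balanced unless that special component occurs and all others are paths of even order. Then $(G,F)$ is exceptional.

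We may now assume that $G$ is not of this form, and we must show that $G$ and $F$ pack. Fix a vertex $v$ that lies in no $K_{\Delta+1}$ of $G$, and put $B=N_G(v)$. Then
\begin{equation}\label{eq:B}
\text{if $|B|=\Delta$, then $B$ contains an edge $b_1b_2$ of $H$.}
\end{equation}
As in~\cite{KR}, repeatedly join vertices of degree at most $1$ in different components of $F$. This preserves \eqref{eq:main} and produces a tree $T$, which it suffices to embed. From here on $d(t)$ and $d_i$ denote degrees in $T$, and $\ell$ is its number of leaves. By \eqref{eq:main},
\begin{equation}\label{eq:excess}
\sum_{z\in Z}(d(z)-2)\le\lambda-1\qquad\text{whenever }|Z|\le\Delta.
\end{equation}
In particular, $\ell\le\lambda+1$ if $T$ has at most $\Delta$ branch vertices.

\begin{lemma}\label{lem:cover}
Every vertex cover of $T$ has at least $\Delta$ vertices, so $T$ has a matching of size $\Delta$. A vertex cover of size $\Delta$ is a color class of $T$ and contains no leaf.
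\end{lemma}
\begin{proof}
A cover $C$ with $|C|\le\Delta$ satisfies
\[n-1\le\sum_{t\in C}d(t)\le\sum_{t\in C}\max\{d(t),2\}\le n-1-2(\Delta-|C|).\]
Hence equality holds throughout. The matching exists by K\H{o}nig's theorem.
\end{proof}

\begin{lemma}\label{lem:moment}
Let $S\subseteq V(T)$ with $|S|\le\lambda$, and put $\tau=\Delta/(n-\Delta-|S|)$. Give each $s\in S$ a weight $\omega(s)\in[0,M]$, with total $W>0$. Then $T[S]$ has an embedding such that
\[\sum_{u\in V(H)}(W_u/W)^2\le\Delta\big(1-(1-\tau)(1-M/W)\big),\]
where $W_u$ is the total weight mapped into $N_G(u)$.
\end{lemma}
\begin{proof}
Order $S$ so that each vertex has at most one earlier neighbor. Choose each image $\phi(s)$ uniformly among the available ones, of which there are at least $n-\Delta-|S|$. Whatever the earlier choices, $\phi(s)$ lies in a given set $N_G(u)$ with probability at most $\tau$. So for $s\ne s'$, the expected size of $N_G(\phi(s))\cap N_G(\phi(s'))$ is at most $\tau\Delta$. Therefore
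\[\mathbb E\sum_uW_u^2\le\Delta\Big(\tau W^2+(1-\tau)\sum_s\omega(s)^2\Big)\le\Delta\big(\tau W^2+(1-\tau)MW\big).\qedhere\]
\end{proof}

We treat three ranges of $\Delta$ in turn.

\paragraph{The range $n\ge150\Delta$.}
By Theorem~\ref{thm:KR}(1) we may assume $\sum_{i\le\Delta}d_i\ge n-\Delta$. Give each vertex $t$ the weight $d(t)-1$. The total weight is $n-2$, so $\sum_{i>\Delta}(d_i-1)\le2\Delta-2$. Hence $T$ has at most $3\Delta-2$ non-leaves.

We will find a subtree $S$ consisting of at most $\Delta$ non-leaves, a set $X$ of at most $\Delta$ other vertices, and an embedding of $T[S\cup X]$ such that, with $T$ rooted in $S$,
\begin{enumerate}[(i)]
\item no vertex has two children in $X$;
\item for every unused $u$, the vertices of $S$ mapped into $N(u)$ weigh at least $3\Delta$ in total.
\end{enumerate}

To see that this suffices, first embed the other non-leaves greedily from the root down. Each has at most two embedded neighbors, and at most $4\Delta<\lambda-2$ vertices are used. Then add the missing leaves one at a time. Let $x$ be the image of the parent of the next leaf. If $x$ has an unused neighbor, use it. Otherwise at least $n-1-\Delta$ vertices are mapped into $N(x)$. Take an unused $u$, and let $Z$ be the preimage of $N_G(u)$. By (ii),
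\[\sum_{z\in Z}d(z)\le\Delta+(n-2-3\Delta).\]
So at most $n-2-\Delta$ vertices lie in $S$ or have a neighbor in $Z$. Hence there is a swap at a vertex outside $S$, and it preserves (ii).

Suppose that some vertex $r$ has $d(r)>3\Delta$. Let $S=\{r\}$ and send $r$ to $v$. Then (ii) holds once $B$ is used. If $T-r$ has a matching of size $|B|$, let $X$ consist of the lower ends of its edges. Then (i) holds and $S\cup X$ is independent, so we can map $X$ onto $B$.

If there is no such matching, then $T-r$ has a vertex cover $C$ with $|C|<|B|$. Lemma~\ref{lem:cover}, applied to $C\cup\{r\}$, shows that $|C|=\Delta-1$, that $C$ is the set of vertices of positive even depth, and that $C$ contains no leaf. Thus $|B|=\Delta$, and \eqref{eq:B} gives an edge $b_1b_2$; in particular $C$ is nonempty. Let $X$ consist of one child of each vertex of $C$, together with one vertex of depth $2$. Then (i) holds and $T[S\cup X]$ has a single edge. Map $X$ onto $B$, sending this edge to $b_1b_2$.

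Now suppose that all degrees are at most $3\Delta$. Then $T$ is not a star, so $\Delta\ge2$. A walk around the subtree of non-leaves visits them all in a sequence of at most $6\Delta-6\le12\lfloor\Delta/2\rfloor$ vertices. Cutting it into twelve parts gives a subtree $S$ of non-leaves with $|S|\le\Delta/2$ and weight $W\ge(n-2)/12\ge12\Delta$. Embed $S$ by Lemma~\ref{lem:moment}, where $\tau\le1/148$ and $M/W\le1/4$. The set $B'$ of unused vertices $u$ with $W_u\ge3W/4$ has
\[|B'|\le\frac{16}9\Big(\frac14+\frac1{148}\Big)\Delta<\frac\Delta2.\]
By Lemma~\ref{lem:cover}, $T-S$ has a matching of size $|B'|$. Let $X$ consist of the lower ends of its edges, and map $X$ onto $B'$. Now (i) holds, and so does (ii), since $W/4\ge3\Delta$. This completes the first range.

\paragraph{Two ways to finish an embedding.}
From now on $n$ is large. Given an embedding $\phi$ of a subtree $T^-$ of $T$, say that $y\in V(T^-)$ \emph{serves} a pair $(u,x)$ of vertices of $H$ if $\phi(y)\in N(x)$ and $\phi(N_{T^-}(y))\subseteq N(u)$.

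\begin{lemma}\label{lem:absorb}
Let a subtree $T^-$ of order $n-k$ be embedded, and let $I$ be an independent set in $T^-$. If every pair is served by at least $2k$ vertices of $I$, then $T$ embeds.
\end{lemma}
\begin{proof}
Add the missing vertices one at a time, keeping the embedded part connected. Let $x$ be the current image of the neighbor of the next vertex, and let $u$ be unused. Swap at a vertex of $I$ that originally served $(u,x)$ and has neither moved nor gained a neighbor. Its neighbors have not moved, as $I$ is independent. Each step rules out at most two vertices of $I$.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $1/n\ll\mu\ll\kappa$, and let $i\mapsto i^*$ be either permutation of $\{1,2\}$. Let $V_1,V_2\subseteq V(H)$ be disjoint, with $|V_i|\ge\kappa n$ and $e(V_i,V_{i^*})\ge|V_i||V_{i^*}|-\mu n^2$. Let $T'$ be a forest with $\ell^*(T')\le\mu n$ and a vertex partition $X_1,X_2$, where $|X_i|=|V_i|$. Let $D\subseteq V(T')$ with $|D|\le\mu n$, and let $\phi$ embed $T'[D]$ with $\phi(D\cap X_i)\subseteq V_i$. Suppose that for $i=1,2$:
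\begin{enumerate}[1.]
\item in $T'-D$, all neighbors of vertices of $X_i$ lie in $X_{i^*}$;
\item every unused vertex of $V_i$ has at least $\kappa n$ neighbors in $V_{i^*}$;
\item every vertex of $X_i\setminus D$ has at most one neighbor in $D$, and the image of such a neighbor has at least $\kappa n$ neighbors in $V_i$.
\end{enumerate}
Then $\phi$ extends to an embedding of $T'$ that maps each $X_i$ onto $V_i$.
\end{lemma}
\begin{proof}
Put $s=\sqrt\mu\,n$. Call $u\in V_i$ \emph{typical} if it is adjacent to all but at most $s$ vertices of $V_{i^*}$. At most $2s$ vertices are not typical. Note also that any set $Z\subseteq V(T')$ has at most $2|Z|+\mu n$ neighbors.

For each unused $u\in V_i$ that is not typical, choose a vertex of $X_i$ at distance at least $3$ from the current $D$, add it to $D$, and map it to $u$. Only $O(s)$ choices are excluded each time, and conditions 1--3 persist. All unused vertices of $V_1\cup V_2$ are now typical.

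Let $D'$ consist of the $O(s)$ vertices outside $D$ that are branch vertices or have a neighbor in $D$. Embed them in an order in which each has at most one earlier neighbor in $D'$. By conditions 1 and 3, each has at least $\kappa n-O(s)$ possible images in its part.

Each remaining vertex $t\in X_i$ has at most two neighbors, none of them in $D$. So all but $2s$ vertices of $V_i$ are adjacent to the images of its embedded neighbors. If one of these is unused, use it. Otherwise take an unused $u\in V_i$. Only $O(s)$ vertices of $X_i$ lie in $D\cup D'$ or have a neighbor mapped into $V_{i^*}\setminus N(u)$. Hence a swap at a vertex of $X_i\setminus(D\cup D')$ embeds $t$.
\end{proof}

\paragraph{The range $\Delta>n/150$ and $\lambda\ge\eps n$.}
Here $\eps$ is any sufficiently small constant; the last range will determine its value. Choose
\[1/n\ll\xi\ll\rho\ll\theta\ll\gamma\ll\beta\ll\eps.\]
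We first deal with pairs that resemble exceptional ones.

\begin{lemma}\label{lem:spider}
If $|B|\ge\Delta-\beta n$, $e(B,B)\le\beta n^2$, and some vertex $r$ has at least $\lambda-\beta n$ odd legs, then $T$ embeds.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:dense} to $T-r$ with $V_1=B$, $V_2=N(v)$, $i^*=3-i$, $\kappa=\eps/2$ and $\mu=500\beta$. All neighbors of $r$ will lie in $X_2$, so sending $r$ to $v$ will complete the embedding.

The number of edges of $G$ between $V_1$ and $V_2$ is at most
\[|B|(\Delta-|B|+1)+e(B,B)\le2\beta n^2.\]
Let $A$ be the set of vertices of $V_2$ with fewer than $\kappa n$ neighbors in $V_1$. Since $|B|-\kappa n\ge n/200$, we have $|A|\le400\beta n$. Every vertex of $H$ has at least $\lambda-2$ neighbors in $V_2$.

By \eqref{eq:excess}, at most $\beta n+1$ vertices other than $r$ are branch vertices. So $\ell\le\lambda+1$ and $\ell^*(T-r)\le\beta n+1$, and at most $\beta n+1$ leaves of $T$ lie outside the odd legs at $r$.

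Root $T$ at $r$. To each component $C$ of $T-r$ we assign a parity, and we let $X_C$ be the set of its vertices whose depth is at least $2$ and has that parity. We do this so that $|X_C|\ge(|C|-1)/2$. For an odd leg, both parities give equality. We assign odd parity to exactly $|A|+1$ odd legs, including a longest one. If $C$ contains $k$ leaves of $T$, then its vertices of depth at least $2$ split into at most $k$ paths, so $|X_C|\le(|C|-1+k)/2$. As $\lambda-\beta n\le d(r)\le\lambda+1$, the set $X_1=\bigcup_CX_C$ satisfies
\begin{equation}\label{eq:X1}
\Delta-1\le\frac{n-1-d(r)}2\le|X_1|\le\Delta+\beta n.
\end{equation}
Let $D$ consist of the vertices of depth $1$ in the components assigned odd parity. We now adjust $X_1$ to have size $|B|$, and let $X_2$ be its complement in $T-r$.

Suppose that $|X_1|\ge|B|$. While the inequality is strict, remove from $X_1$ a vertex of least depth, and put it and its parent in $D$. This takes at most $2\beta n$ steps and keeps $T[D\cup\{r\}]$ connected.

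Suppose instead that $|X_1|<|B|$. By \eqref{eq:X1}, $|B|=\Delta$, $d(r)=\lambda+1$, and $|X_C|=(|C|-1)/2$ for every $C$. So all components are odd legs. Let the chosen longest leg begin $x_1x_2x_3$. Add $x_2$ to $X_1$, add $x_2,x_3$ to $D$, and map them to the edge $b_1b_2$ of \eqref{eq:B}.

In both cases, map the first vertices of the other $|A|$ chosen legs onto $A$, and embed the rest of $D$ greedily in $V_2\setminus A$. Conditions 1 and 2 of Lemma~\ref{lem:dense} hold by construction. Since $T[D\cup\{r\}]$ is connected, a vertex outside $D$ can have only its parent in $D$. If that parent is mapped into $A\cup B$, then the vertex lies in $X_2$. Thus condition 3 holds too.
\end{proof}

We turn to the general case. Let $T^-$ be a rooted subtree of $T$ of order $n-3\rho n$. Repeatedly cut off a minimal subtree of descendants with more than $1/\theta$ vertices. Let $S$ consist of the roots of these subtrees and the root of $T^-$. Next, while some path of length $2$ or $3$ has only its ends in $S$, add its inner vertices to $S$. Each such step reduces the number of components of $T[S]$, so in the end $|S|\le3(\theta n+1)\le4\theta n$.

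Call the components of $T^--S$ \emph{pieces}. Each has at most $1/\theta$ vertices. The highest vertex of a piece is its \emph{top}, and the parent of the top is its \emph{anchor}. A vertex of a piece with a child in $S$ is an \emph{exit}, and a vertex of a piece that is neither a top nor an exit is \emph{ordinary}. There are at most $|S|$ exits. By construction, each exit has exactly one neighbor in $S$ and has an ordinary parent. By \eqref{eq:excess}, the number $p$ of pieces is at most $\lambda+8\theta n$.

Let $\omega(s)$ be the number of pieces with anchor $s$. Given an embedding $\phi$ of $T[S]$, define $W_u$ as in Lemma~\ref{lem:moment}, and call $u$ \emph{good} if $W_u<(1-\gamma)p$.

\begin{lemma}\label{lem:slack}
Either $T$ embeds, or $T[S]$ has an embedding $\phi$ for which one of the following holds.
\begin{enumerate}[(a)]
\item $p\le\lambda-\gamma n$.
\item At least $\gamma n$ pieces have an odd number of ordinary vertices.
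\item Every set $Y\subseteq V(H)$ of size $\Delta-\gamma n$ has $e(Y,Y)\ge\gamma n^2$ or contains at least $2\gamma n$ good vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\omega(s)\le(1-\beta/3)p$ for all $s$. Apply Lemma~\ref{lem:moment}, where $1-\tau\ge\eps/2$. The number of vertices that are not good is at most $\Delta(1-\eps\beta/6)/(1-\gamma)^2\le\Delta-3\gamma n$, so (c) holds.

Otherwise $\omega(r)>(1-\beta/3)p$ for some $r$. Embed $T[S]$ greedily with $\phi(r)=v$. Every vertex outside $B$ is good. Suppose that (a), (b) and (c) all fail. A set $Y$ violating (c) has $|Y\cap B|\ge\Delta-3\gamma n$, so $|B|\ge\Delta-3\gamma n$ and $e(B,B)\le7\gamma n^2$. Also $d(r)\ge\omega(r)\ge\lambda-0.4\beta n$, so by \eqref{eq:excess} there are at most $0.4\beta n+1$ other branch vertices.

A piece with anchor $r$ is an odd leg of $T$ unless it contains a branch vertex, an exit, a neighbor of $T-T^-$, or an odd number of ordinary vertices. So the number of odd legs at $r$ is at least
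\[\lambda-0.8\beta n-1-4\theta n-3\rho n-\gamma n\ge\lambda-\beta n,\]
and Lemma~\ref{lem:spider} applies.
\end{proof}

Fix such a $\phi$. For a piece $P$, let $N_P$ be the neighborhood of the image of its anchor.

We next prepare for Lemma~\ref{lem:absorb}. By Lemma~\ref{lem:cover}, $T^-$ has a matching of size at least $\Delta-3\rho n$. At least $n/200$ of its edges avoid $S$, the exits and the parents of exits. If $y$ is the lower end of such an edge, then $N_{T^-}[y]$ lies in one piece and contains no exit. Choose a set $I$ of $\theta^2n$ such vertices in distinct pieces.

Embed these pieces one after another from the top down, choosing every image uniformly among the available ones. At most $5\theta n$ vertices are used in all. A vertex that is not an exit has only one embedded neighbor at its turn, so it lands in any prescribed set $N(z)$ with probability at least $\eps/2$. Thus each $y\in I$ serves a given pair with probability at least $(\eps/2)^{1/\theta}$, whatever happened to the earlier pieces. By the Chernoff bound, we may fix an outcome in which every pair is served by at least $6\rho n$ vertices of $I$.

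Selecting each unused vertex with probability $\rho/2$, we also find a set $R$ of at most $\rho n$ unused vertices in which any two vertices of $H$ have at least $\eps\rho n/8$ common neighbors. Let $U$ be the set of unused vertices outside $R$, so $|U|\ge n-6\theta n$. Let $\mathcal P$ be the set of pieces not yet embedded. They have at most $|U|-2\rho n$ vertices in total, and their number $q$ of ordinary vertices satisfies
\begin{equation}\label{eq:q}
q\ge n-p-10\theta n\ge2\Delta-18\theta n.
\end{equation}

A \emph{placement} of $P\in\mathcal P$ is a map $V(P)\to U$ that, together with $\phi$, embeds $T[S\cup V(P)]$. A random placement is \emph{spread} if it takes no value with probability greater than $(\xi n)^{-|V(P)|}$.

\begin{claim}\label{claim:type}
Let $X,Y\subseteq U'\subseteq U$, with $|U'|=2\Delta+\theta n$ and $e(X,Y)\ge\rho^2n^2$. Every $P\in\mathcal P$ has a spread random placement in $U'$ that always sends the ordinary vertices at even distance from the top into $X$, and those at odd distance into $Y$. If $X\subseteq N_P$, it also sends the top into $X$.
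\end{claim}

We say that this random placement has \emph{type} $(X,Y)$.

\begin{proof}
Start with $Z_0=X$, $Z_1=Y$ and $C_0=C_1=U'$. Apply these rules, for $i=0,1$, for as long as possible:
\begin{itemize}
\item delete from $Z_i$ a vertex with fewer than $2\xi n$ neighbors in $Z_{1-i}$;
\item delete from $C_i$ a vertex with fewer than $2\xi n$ neighbors in $Z_i$;
\item delete from $Z_i$ a vertex with more than $\theta n/2$ neighbors in $U'\setminus C_i$.
\end{itemize}
There are at most $2\xi n^2$ adjacent pairs $(z,c)$ such that $c$ left $C_i$ while $z$ was in $Z_i$. So the third rule is applied at most $4\xi n/\theta$ times for each $i$. Hence $e(Z_0,Z_1)$ drops by at most $4\xi n^2+8\xi n^2/\theta<\rho^2n^2$. The final sets $Z_i$ are therefore nonempty, and so have at least $2\xi n$ vertices. For all $z\in Z_i$ and $x\in V(H)$,
\begin{equation}\label{eq:exit}
|N(z)\cap N(x)\cap C_i|\ge|U'|-2(\Delta+1)-\theta n/2\ge2\xi n.
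\end{equation}

Embed $P$ from the top down. Send the top into $Z_0$ if $X\subseteq N_P$, and into $N_P\cap C_1$ otherwise; by \eqref{eq:exit} the latter set also has at least $2\xi n$ vertices. Consider a later vertex whose distance from the top has parity $i$. Its parent has been sent into $Z_{1-i}\cup C_i$. If the vertex is ordinary, send it into $Z_i$. If it is an exit, then its parent is ordinary and lies in $Z_{1-i}$, and \eqref{eq:exit} lets us send it into $C_{1-i}$. Each vertex has at least $2\xi n-1/\theta\ge\xi n$ possible images, and we choose uniformly among them.
\end{proof}

\begin{claim}\label{claim:load}
The pieces in $\mathcal P$ have spread random placements such that, for every $u\in U$, the expected number of pieces using $u$ is at most $1$.
\end{claim}
\begin{proof}
The vectors of these expectations, over all choices of spread random placements, form a compact convex set. By the separating hyperplane theorem, it suffices to do the following for each $w\colon U\to[0,\infty)$: find spread random placements whose images, counted with multiplicity, always have total weight at most $\sum_{u\in U}w(u)$.

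List $U$ in nondecreasing order of weight. Let $U_0\subset U_1\subset U_2\subset U_3$ be the initial segments of sizes
\[\rho n,\qquad\Delta-\gamma n,\qquad\Delta+\theta n,\qquad2\Delta+\theta n.\]
We use Claim~\ref{claim:type} with $U'=U_3$. For a choice of types, let $m_i$ be the number of vertices of the pieces that are always sent into $U_i$. It is enough to achieve
\begin{equation}\label{eq:goal}
m_0\ge|U_1|,\qquad m_1\ge|U_2|,\qquad m_2\ge|U_3|.
\end{equation}
Indeed, all images lie in $U_3$, so \eqref{eq:goal} implies that the $j$th earliest image has position at most $\max\{j,\rho n\}\le j+\rho n$ in the list. The positions $j+\rho n$ are distinct and at most $|U|$, which gives the bound on the weight.

Every vertex has at least $\theta n-1$ neighbors in $U_2$. So the types $(X,U_2)$ and $(U_2,X)$ are available whenever $X\subseteq U_2$ and $|X|\ge\rho n$. To begin with, give each piece the type $(U_0,U_2)$ or $(U_2,U_0)$, whichever assigns more of its ordinary vertices to $U_0$. Then $m_0,m_1\ge q/2$ and $m_2\ge q$. In case (a) of Lemma~\ref{lem:slack}, \eqref{eq:q} gives $q\ge2\Delta+\gamma n/2$, and \eqref{eq:goal} follows.

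Assume that (a) fails, so that $p\ge\eps n/2$. We first arrange that
\begin{equation}\label{eq:gain}
m_0\ge q/2-\gamma n/4,\qquad m_1\ge q/2+\gamma^5n/2.
\end{equation}
In case (b) this already holds, since each piece of $\mathcal P$ with an odd number of ordinary vertices contributes an extra $1/2$. In case (c), if $e(U_1,U_1)\ge\gamma n^2$, it suffices to give the type $(U_1,U_1)$ to some pieces having between $\gamma n/4$ and $\gamma n/2$ ordinary vertices in total.

The remaining possibility is that $U_1$ contains $2\gamma n$ good vertices. Each lies in $N_P$ for more than $\gamma p$ pieces $P$, so $\sum_P|U_1\cap N_P|\ge\eps\gamma^2n^2>4\gamma^3n^2$. Hence at least $3\gamma^3n$ pieces have $|U_1\cap N_P|\ge\gamma^3n$. Among them choose $\gamma^5n$ that belong to $\mathcal P$ and have at most $\gamma^{-3}$ vertices each. If a chosen piece $P$ has more than half of its ordinary vertices at odd distance from the top, keep its type. Otherwise give it the type $(U_1\cap N_P,U_2)$, which sends the top into $U_1$ as well. Either way, the contribution of $P$ to $m_1$ exceeds half its number of ordinary vertices by at least $1/2$. The chosen pieces have at most $\gamma^2n$ vertices, so \eqref{eq:gain} holds.

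Finally, at most $\eps n/4$ pieces have more than $4/\eps$ vertices. Choose $\gamma^6n$ other pieces $P\in\mathcal P$, and give each the type $(U_2\cap N_P,U_2)$. Their tops now go into $U_2$, as do all ordinary vertices. Each of $m_0,m_1$ drops by at most $4\gamma^6n/\eps$. Thus
\[m_0\ge q/2-\gamma n/2,\qquad m_1\ge q/2+\gamma^5n/4,\qquad m_2\ge q+\gamma^6n.\]
Together with \eqref{eq:q} and $\theta\ll\gamma$, this gives \eqref{eq:goal}.
\end{proof}

Form a hypergraph on $\mathcal P\cup U$ with an edge $\{P\}\cup Z$ for each image $Z$ of a placement of $P$. Weight this edge by the probability that the random placement of $P$ in Claim~\ref{claim:load} has image $Z$. The total weight is $|\mathcal P|$, and the weight at each vertex is at most $1$. A spread random placement uses a given vertex with probability $O(1/n)$, and two given vertices with probability $O(1/n^2)$, where the constants depend on $\xi$ and $\theta$. So the weight at any two vertices of the hypergraph is $O(1/n)$.

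By Theorem~\ref{thm:tools}(2), all but at most $\xi n$ pieces of $\mathcal P$ have pairwise disjoint placements. The other pieces have at most $\xi n/\theta<\eps\rho n/8$ vertices, and we embed them greedily in $R$ from the top down. Now $T^-$ is embedded, and Lemma~\ref{lem:absorb} completes the second range.

\paragraph{The range $\lambda<\eps n$.}
Choose new constants, with $L$ an integer, such that
\[1/n\ll\eps\ll1/L\ll\rho\ll\alpha\ll\nu\ll\mu\ll1.\]
By \eqref{eq:excess}, $T$ has fewer than $\Delta$ branch vertices, so $\ell\le\lambda+1$. Also $\delta(H)\ge(n+\lambda)/2-1\ge(n-1)/2$, so $H$ has a Hamiltonian path by Dirac's theorem. We may therefore assume $\ell\ge3$, and hence $\lambda\ge2$ and $\delta(H)\ge n/2$. The tree has $\ell$ threads that end in a leaf and at most $\ell-3$ others.

\begin{lemma}\label{lem:nonextremal}
If $e(X,Y)\ge\nu n^2$ for all sets $X,Y$ of at least $n/2$ vertices, then $T$ embeds.
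\end{lemma}
\begin{proof}
A \emph{connector} for vertices $x,x'$ is an edge $zz'$ with $z\in N(x)$ and $z'\in N(x')$. By hypothesis, any two vertices have at least $\nu n/4$ disjoint connectors. Selecting each vertex with probability $\rho$, we find a set $R$ of at most $2\rho n$ vertices containing $\nu\rho^2n/8$ disjoint connectors for every pair.

Let $T^-$ be a subtree of order $n-3\rho n$. It has at most $\ell$ leaves and at most $2\ell$ threads. Cutting up the threads, we find a set $S$, containing all vertices whose degree in $T^-$ is not $2$, such that every component of $T^--S$ is a path of order $L+4$ and
\[|S|\le2\ell(L+6)+n/(L+5)\le2n/L.\]
Embed $T[S]$ greedily outside $R$.

For all $u,x$, the Cauchy--Schwarz inequality gives at least $\nu^2n^3-n^2$ ordered paths $ayb$ in $H$ with $y\in N(x)$ and $a,b\in N(u)$. Choose $\alpha n$ disjoint ordered paths of order $3$, one at a time and uniformly, avoiding $R$ and the image of $S$. Call them \emph{triples}. For a given pair $(u,x)$, each triple has the above form with probability at least $\nu^2/2$, whatever the earlier choices. So we may assume that at least $\nu^2\alpha n/4$ triples do, for every pair. Join the triples by connectors into one path $P_1$ of order at most $5\alpha n$, still avoiding $R$ and the image of $S$.

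Delete $P_1$, $R$ and the image of $S$ from $H$, obtaining $H'$. Then $\delta(H')\ge(1/2-6\alpha)n$. By hypothesis, any two sets of at least $(1/2-\nu/3)n$ vertices, disjoint or not, are joined by an edge. So $H'$ is $2$-connected, and its independence number is less than $\delta(H')$. By Theorem~\ref{thm:tools}(3) it has a Hamiltonian path $P_2$.

Cut $P_1$ and $P_2$ into segments of order $L$, discarding fewer than $2L$ vertices. There are at least $(n-|S|-2\rho n-2L)/L$ segments, which exceeds the number of components of $T^--S$. Map the middle $L$ vertices of each component onto a segment, using all segments of $P_1$. Complete the embedding of $T^-$ with at most $2n/L$ disjoint connectors in $R$.

All but at most $n/L+L$ triples lie inside a segment. The preimages of their middle vertices form an independent set, and every pair is served by at least $6\rho n$ of them. Lemma~\ref{lem:absorb} finishes the proof.
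\end{proof}

We may now assume that $e(X,Y)<\nu n^2$ for some sets $X,Y$ of size $\lceil n/2\rceil$. Let $V_1=X$ and $V_2=V(H)\setminus X$. If $|X\cap Y|\le\sqrt\nu n$, then $e(V_1,V_2)\le2\sqrt\nu n^2$, and we put $i^*=i$. Otherwise some vertex of $X\cap Y$ has at most $2\sqrt\nu n$ neighbors in $X\cup Y$. Then $|X\cup Y|\le n/2+2\sqrt\nu n$, so $e(V_1,V_1)\le3\sqrt\nu n^2$, and we put $i^*=3-i$.

In both cases, $\delta(H)\ge n/2$ gives $e(V_i,V_{i^*})\ge|V_i||V_{i^*}|-O(\sqrt\nu n^2)$. So only $O(\sqrt\nu n)$ vertices of $V_i$ have fewer than $n/4$ neighbors in $V_{i^*}$. Move all such vertices to the other part simultaneously. Now
\[\big||V_i|-n/2\big|\le\mu n,\qquad e(V_i,V_{i^*})\ge|V_i||V_{i^*}|-\mu n^2,\]
and every vertex of $V_i$ has at least $n/5$ neighbors in $V_{i^*}$. We will apply Lemma~\ref{lem:dense} to $T$, with $\kappa=1/200$ and with $10\mu$ in place of $\mu$.

\begin{lemma}\label{lem:cut}
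For every integer $a$ with $0.49n\le a\le0.51n$, there is a set $X_1\subseteq V(T)$ of size $a$ such that at most $\ell-1$ edges leave $X_1$, and these edges are pairwise at distance at least $4$.
\end{lemma}
\begin{proof}
Call an edge \emph{free} if both of its ends are at distance at least $2$ from every branch vertex. At most $8\ell$ edges are not free. The free edges of a thread form a path, and free edges of different threads are at distance at least $4$.

Suppose that the $\ell-1$ longest threads have total length at least $0.52n$. Choose a free edge in each of them that has one. Let $X_1$ be the set that contains a fixed branch vertex and is left by exactly the chosen edges. Sliding a chosen edge along its thread changes $|X_1|$ monotonically in steps of one. So the attainable sizes form an interval of integers in $[0,n]$ of length at least $0.52n-9\ell\ge0.51n$, and this interval contains $a$.

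Suppose instead that their total length is less than $0.52n$. The other threads, at most $\ell-2$ in number, then have total length more than $0.48n-1$. The same is therefore true of the threads ranked $2,\dots,\ell-1$ by length. So every thread is shorter than $0.05n$. Since at most $\ell-3$ threads do not end in a leaf, those that do also have total length more than $0.48n-1$.

Cutting a closed walk around $T$ into six parts covers $T$ by six subtrees of order at most $n/3+2$. One of them contains leaves of $T$ whose threads have total length more than $0.07n$. There are at least two such leaves, so the subtree contains their threads. Root $T$ at one of these leaves and reserve the threads of the others, which have total length more than $0.02n$. Extend the subtree to a subtree $K$ of order $n-a$.

Let $X_1$ consist of all vertices lying below some free edge that is not in $K$. Then $X_1$ avoids $K$, and $a-8\ell\le|X_1|\le a$. The reserved threads contain more than $8\ell$ free edges. So we can add terminal parts of them to $X_1$ until $|X_1|=a$, keeping every edge that leaves $X_1$ free. No edge leaving $X_1$ lies below another. Hence these edges lie in different threads, and they have different leaves below them. As the root is a leaf, there are at most $\ell-1$ of them.
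\end{proof}

Suppose that $i^*=i$. Two nonadjacent vertices of $H$ have at least $2(n-1-\Delta)-(n-2)=\lambda$ common neighbors. So no set of fewer than $\lambda$ vertices covers all edges between $V_1$ and $V_2$. By K\H{o}nig's theorem, these edges include a matching of size $\lambda\ge\ell-1$. Apply Lemma~\ref{lem:cut} with $a=|V_1|$, let $D$ be the set of ends of the edges leaving $X_1$, and map those edges into the matching. Lemma~\ref{lem:dense} then embeds $T$.

Finally, suppose that $i^*=3-i$. Let $Y_1,Y_2$ be the color classes of $T$, with $|Y_1|\le|Y_2|$. By Lemma~\ref{lem:cover}, $|Y_1|\ge\Delta$, so $|V_i|-|Y_1|\le2\mu n$. Call a vertex of $H$ a \emph{hub} if it has at least $n/100$ neighbors in its own part, and let $A_i$ be the set of vertices of $V_i$ that are not hubs. We keep these notions fixed when moving vertices. After any $2\mu n$ or fewer hubs change parts, the hypotheses of Lemma~\ref{lem:dense} on $V_1,V_2$ still hold, and every hub has at least $\kappa n$ neighbors in each part.

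Assume that $|V_1|\ge n/2\ge|Y_1|$. If $|A_1|\le|Y_1|$, move hubs out of $V_1$ until it has size $|Y_1|$, and apply Lemma~\ref{lem:dense} with $X_i=Y_i$ and $D$ empty. So we may assume $k=|A_1|-|Y_1|\ge1$. Move all hubs out of $V_1$, so that $V_1=A_1$.

If $|A_1|\ge\Delta+2$, then $H[A_1]$ has minimum degree at least
\[|A_1|-\Delta-1\ge\max\{1,k-1\}\ge k/2.\]
It thus has at least $kn/10$ edges and maximum degree less than $n/100$, so it has a matching of size $2k$. Since $k\le2\mu n$ and $T$ has at most $2\ell$ threads, we can choose $k$ paths $x_1\dots x_7$ of vertices of degree $2$, pairwise at distance at least $3$, each with $x_1\in Y_1$. Obtain $X_1,X_2$ from $Y_1,Y_2$ by changing the class of $x_2,\dots,x_6$ on each path. Then $|X_1|=|Y_1|+k=|V_1|$. The only edges inside a class are the $2k$ edges $x_1x_2$ and $x_6x_7$, all inside $X_1$. Let $D$ be the set of their ends, map them to the matching, and apply Lemma~\ref{lem:dense}.

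We are left with $|V_1|=\Delta+1$ and $|Y_1|=\Delta$. By Lemma~\ref{lem:cover}, all leaves lie in $Y_2$. Also $\sum_{t\in Y_1}(d(t)-2)=\lambda-1\ge\ell^*(T)$, so all branch vertices lie in $Y_1$.

Suppose there is a hub; it now lies in $V_2$. Since $\ell\ge3$, some branch vertex $x$ has two legs. Each of them is odd and has one more vertex in $Y_2$ than in $Y_1$. Obtain $X_1,X_2$ from $Y_1,Y_2$ by changing the class of $x$ and of all vertices of these two legs. Then $|X_1|=\Delta+1$. Apply Lemma~\ref{lem:dense} with $D=\{x\}$, sending $x$ to the hub.

If there is no hub, then none was moved, so $\Delta+1=|V_1|\ge n/2\ge\Delta+1$. Thus both parts have size $\Delta+1$, and we may assume $v\in V_1$. By the choice of $v$, the set $V_1$ contains an edge of $H$. Let $t$ be a leaf, put $X_1=Y_1\cup\{t\}$, and let $D$ consist of $t$ and its neighbor, mapped to that edge. Lemma~\ref{lem:dense} embeds $T$, and Theorem~\ref{thm:main} is proved.\hfill\qedsymbol

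\end{document}
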